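\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mhat}{\widehat m}
\newcommand{\nut}{\widetilde\nu}
\newcommand{\mut}{\widetilde\mu}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On rate optimal reinforcement learning under local differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study regret minimization in episodic Markov decision processes with $S$ states, $A$ actions, horizon $H$ and stage-dependent transitions, when each of $K$ users releases only an $\alpha$-locally differentially private view of her trajectory.
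For $\alpha\le 1$ and sequentially interactive mechanisms, we show that the minimax regret is $\min\{H^2S\sqrt{AK}/\alpha,\,HK\}$ up to logarithmic factors.
Earlier upper bounds were quadratic in $S$.
For every fixed horizon, the same rate is attained with a non-interactive mechanism.
Both procedures rest on partitioning estimates with a regularized denominator and need no lower bound on the probability of visiting a state.
\end{abstract}

\section{Introduction}

Let $\cS_1,\ldots,\cS_H$ be disjoint copies of a set of $S$ states, let $\cS_{H+1}$ consist of one terminal state, and let $\{1,\ldots,A\}$, $A\ge2$, be the set of actions.
A pair $u=(s,a)$ with $s\in\cS_h$, $h\le H$, is called a \emph{cell}.
A Markov decision process (MDP) assigns to each such cell the joint law of a reward $Y\in[0,1]$ and a next state $s'\in\cS_{h+1}$.
We write $Pf(u)$ for the expectation of $f(Y,s')$ under this law, and $r(u)$ for the expected reward.
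A policy $\pi$ assigns an action, or a distribution over actions, to every state.
Together with an initial state it generates a trajectory
\[
X=(s_1,a_1,Y_1,\ldots,s_H,a_H,Y_H),\qquad u_h=(s_h,a_h).
\]
The expected remaining reward from a state or a cell is denoted by $V^\pi(s)$ or $Q^\pi(u)$, and the maxima over $\pi$ by $V^*$ and $Q^*$.
All value functions vanish at the terminal state.

A learner who does not know the MDP meets $K$ users in turn.
User $k$ receives a policy $\pi_k$, draws her initial state from an unknown law $\rho_k$, and produces a trajectory $X_k$.
The sequence $\rho_1,\ldots,\rho_K$ is arbitrary.
The learner's \emph{regret} is
\[
R_K=\E\sum_{k=1}^K\sum_{s\in\cS_1}\rho_k(s)\bigl(V^*(s)-V^{\pi_k}(s)\bigr).
\]
Throughout, $\lesssim$ hides absolute constants only, and
\[
L=\lceil\log_2(4HSAK)\rceil,\qquad \eps=2^{-L}.
\]
When the trajectories themselves are observed, the following result of \citet{ZCLD24} completes a line of work that includes \citet{AOM17}.

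\begin{theorem}\label{thm:raw}
Suppose that $\rho_1=\dots=\rho_K$.
There is a learner with access to the raw trajectories whose regret is at most $\sqrt{H^3SAK}\wedge HK$, up to a polylogarithmic factor.
\end{theorem}

A matching lower bound is proved in \citet{DMKV21}.

\medskip

We determine the corresponding rate when the learner sees each trajectory only through an $\alpha$-\emph{locally differentially private} (LDP) mechanism, $\alpha\le1$.
Logarithmic factors are ignored in the following comparison.
The problem was introduced by \citet{GPPP21} for time-homogeneous MDPs, that is, MDPs whose laws are the same at all stages.
They proved the lower bound $H\sqrt{SAK}/\alpha$ and the upper bound $H^3S^2A\sqrt K/\alpha$.
Stage-dependent MDPs were treated by \citet{CZ22} and \citet{QW23}, whose upper bounds are also proportional to $S^2A$.
The closest work is that of \citet{R26}, who solved the case $H=1$.
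For time-homogeneous MDPs he proved the lower bound $HS\sqrt{AK}/\alpha$ and the upper bound $H^2S^2\sqrt{AK}/\alpha$, and he left the gap as an open question.
His lower bound covers sequentially interactive mechanisms, and all the upper bounds above use non-interactive ones.

We show that the minimax regret for stage-dependent MDPs and sequentially interactive mechanisms is
\[
\frac{H^2S\sqrt{AK}}{\alpha}\wedge HK .
\]
Both the upper and the lower bound are new.
We also show that, for each fixed $H$, a non-interactive mechanism suffices for the rate $S\sqrt{AK}/\alpha$.
Our upper bounds apply in particular to time-homogeneous MDPs, so for every fixed horizon they close the gap in the model of \citet{R26}.
Remark~\ref{rem:open} says what remains open about the horizon in that model.

Our starting point is a device from private regression.
\citet{GK22} add mass with response zero to every cell of a partition before dividing a noisy sum of responses by a noisy count.
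In this way no lower bound on the design density has to be assumed.
In an MDP the design is the law of the visited cells, which changes with the policy and has no useful lower bound.
The added mass pulls the estimate towards zero, and we use this to obtain one-sided estimates that are valid in every cell.
To reach the optimal power of $H$, we apply these estimates to dyadic increments of the value function.
A convexity argument then shows that only few increments have to be estimated accurately.

Section~\ref{s:privacy} describes the privacy mechanisms.
The learners and their regret bounds are given in Section~\ref{s:upper}, the lower bound in Section~\ref{s:lower}, and the proofs in Section~\ref{s:proofs}.

\section{Anonymization of the trajectories}\label{s:privacy}

User $k$ releases a message $Z_k$ drawn from a Markov kernel $\mathsf M_k(\,\cdot\mid X_k)$.
The kernel is $\alpha$-LDP if
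\begin{equation}\label{eq:ldp}
\mathsf M_k(B\mid x)\le e^\alpha\,\mathsf M_k(B\mid x')
\end{equation}
for all measurable sets $B$ and all trajectories $x,x'$.
The policy $\pi_k$ may depend on $Z_1,\ldots,Z_{k-1}$ and on the learner's own randomness.
If $\mathsf M_k$ may depend on them too, the mechanism is \emph{sequentially interactive}.
If all users apply one kernel fixed in advance, it is \emph{non-interactive}.

In Sections~\ref{s:privacy}, \ref{s:upper}, \ref{ss:upper} and~\ref{ss:fixed}, all procedures work with rewards divided by $H$.
Thus $Y_h\in[0,1/H]$ and all values lie in $[0,1]$.
The symbol $R_K$ always refers to the original scale.
A standard Laplace variable has density $e^{-|z|}/2$, and $[z]_T$ is the projection of $z$ onto $[-T,T]$.

\bigskip

Our interactive mechanism serves several regression problems at once, which we call \emph{tasks}.
Along with the policy, user $k$ receives a set $\Theta_k$ of at most $L^2+1$ tasks.
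A task $\theta$ consists of a scale $c_\theta\in[\eps,1]$, a response function $f_\theta(Y,s')$, a table of current estimates $\mhat_\theta(u)$, and a table of weights $\delta_\theta(u)$.
The last three take values in $[0,c_\theta]$.
The user computes
\[
y_{\theta h}=\frac{f_\theta(Y_h,s_{h+1})-\mhat_\theta(u_h)}{\sqrt{c_\theta}},
\qquad
x_{\theta h}=\frac{\delta_\theta(u_h)}{\sqrt{c_\theta}},
\]
and the stopping time
\[
\tau=H\wedge\min\Bigl\{h:\ \sum_{i\le h}\sum_{\theta\in\Theta_k}(y_{\theta i}^2+x_{\theta i}^2)>40L^3\Bigr\}.
\]
She also receives fresh independent uniform signs $\xi_{k\theta}(s)$ and $\xi'_{k\theta}(s)$, one pair for each task and state.
Her message is the single number
\begin{equation}\label{eq:mech}
Z_k=\Bigl[\,\sum_{h\le\tau}\sum_{\theta\in\Theta_k}\bigl(\xi_{k\theta}(s_h)\,y_{\theta h}+\xi'_{k\theta}(s_h)\,x_{\theta h}\bigr)\Bigr]_T+\frac{2T}{\alpha}\,\zeta_k,
\end{equation}
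where $T=10L^2$ and $\zeta_k$ is an independent standard Laplace variable.
The first term varies by at most $2T$, so \eqref{eq:ldp} holds whatever tasks and signs the learner sends.

\bigskip

Our non-interactive mechanism releases, for all $h\le H$, $s\in\cS_h$ and $h<j\le H$, noisy versions $Z^{(1)}(s)$, $Z^{(2)}(s)$ and $Z^{(3)}(s,j)$ of
\begin{equation}\label{eq:mech:fixed}
\I_{\{s_h=s\}},\qquad \I_{\{s_h=s\}}(Y_h+\dots+Y_H),\qquad \I_{\{s_h=s,\ a_j=1\}} .
\end{equation}
These numbers are non-negative and sum to at most $2H^2$.
We add independent standard Laplace variables multiplied by $4H^2/\alpha$, which gives \eqref{eq:ldp}.

\section{Rate of the regret}\label{s:upper}

We first explain how the regression function $m_\theta=Pf_\theta$ of one task is estimated in one cell $u=(s,a)$.
Write $c=c_\theta$ and put $\sigma=210L^3/\alpha$.
When the task is created, $\mhat_\theta(u)=0$ and $\delta_\theta(u)=\eps$.
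The policies will be deterministic, and the episodes $k$ with $\theta\in\Theta_k$ and $\pi_k(s)=a$ are grouped into consecutive \emph{rounds}.
After $n$ episodes of the current round, let
\[
\nut=\sqrt c\,\sum_k\xi_{k\theta}(s)Z_k,\qquad
\mut=\sqrt c\,\sum_k\xi'_{k\theta}(s)Z_k,\qquad
t=\sigma\sqrt{cn},
\]
where the sums run over these $n$ episodes.
The round ends as soon as $\nut+\mut\ge26t$.
The learner then computes the regularized ratio
\begin{equation}\label{eq:ratio}
\varrho=\frac{(\nut-t)_+}{\mut_++t}
\end{equation}
and makes the replacements
\begin{equation}\label{eq:update}
\mhat_\theta(u)\leftarrow\bigl(\mhat_\theta(u)+\varrho\,\delta_\theta(u)\bigr)\wedge c,
\qquad
\delta_\theta(u)\leftarrow
\begin{cases}
2\delta_\theta(u)\wedge c&\text{if }\varrho\ge2,\\
\delta_\theta(u)/2&\text{if }\varrho<2.
\end{cases}
\end{equation}

\bigskip

Next we specify the tasks.
The learner constructs functions $V_0\ge V_1\ge\cdots$, starting from
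\[
Q_0(s,a)=V_0(s)=(H-h+1)/H,\qquad s\in\cS_h .
\]
One task, with scale $1$ and response $1/H-Y$, belongs to every $\Theta_k$.
The other tasks concern increments of the value function.
For $b\in\{1,\ldots,K\}$, let $\ell_b$ be the largest power of two that divides $b$, and put
\[
W_b=V_{b-\ell_b}-V_b\ge0 .
\]
We call $b$ a \emph{block} of length $\ell_b$.
It is \emph{live} in episode $k$ if $b\le k<b+\ell_b$.
The live blocks arise from $k$ by setting trailing binary digits to zero.
There are at most $L$ of them, and their intervals $(b-\ell_b,b]$ partition $(0,k]$.
Hence
\begin{equation}\label{eq:chain}
V_0-V_k=\sum_{b\text{ live}}W_b .
\end{equation}
For every live block $b$ and every $c\in\{2^{-1},\ldots,2^{-L}\}$, the set $\Theta_k$ contains the task $\theta=(b,c)$ with scale $c$ and response
\[
f_\theta(Y,s')=\varphi_c(W_b(s')),\qquad \varphi_c(w)=(w-c)_+\wedge c .
\]
At the start of episode $k$, the learner sets
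\begin{equation}\label{eq:Q}
Q_k(u)=Q_{k-1}(u)\wedge\Bigl(Q_0(u)-\sum_{\theta\in\Theta_k}\mhat_\theta(u)\Bigr),
\qquad V_k(s)=\max_aQ_k(s,a),
\end{equation}
and lets $\pi_k(s)$ be the smallest maximizing action.
This is not circular: the tasks of block $b=k$ depend on $V_k$, but they are new and their estimates are zero.

\begin{theorem}\label{thm:upper}
Let $0<\alpha\le1$.
For every MDP and all initial laws $\rho_1,\ldots,\rho_K$, the learner \eqref{eq:Q} with the $\alpha$-LDP mechanism \eqref{eq:mech} satisfies
\[
R_K\lesssim\frac{L^8H^2S\sqrt{AK}}{\alpha}\wedge HK .
\]
\end{theorem}

The proof is in Section~\ref{ss:upper}.
The learner stores $O(HSAL^2)$ numbers and performs $O(HSAL^2)$ operations per episode.

\begin{remark}
The denominator in \eqref{eq:ratio} follows \citet{GK22}, who divide by $\frac34\mut+\frac14\lambda$ with $\lambda$ uniform.
With fixed mixture weights, the resulting bias persists for non-uniform designs as the sample grows.
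Here the added mass has the size of the privacy noise, and the response is a residual.
The estimate is therefore pulled towards the previous lower bound, and later rounds remove the bias.
We borrow the construction from that paper but use none of its bounds.
\end{remark}

\begin{remark}
Several other ingredients are known.
Acting greedily on model-free upper bounds is the principle of \citet{JABJ18}.
Estimating differences of monotone value functions is the variance reduction of \citet{SWWYY18} and \citet{ZZJ20}, which \citet{JKSW24} apply recursively to truncated increments.
The decomposition \eqref{eq:chain} is that of private counters \citep{DNPR10,CSS11}, and random signs are a common tool in local protocols \citep{BS15}.
That deterministic policies reduce the cost of privacy from $A$ to $\sqrt A$ was observed by \citet{R26}.
The main new step is the proof of \eqref{eq:main:2} below, where the error on most increments is charged to the Jensen gap of \emph{future} increments.
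\end{remark}

\bigskip

A non-interactive mechanism cannot be told which function of the trajectory the learner needs.
Our second learner therefore estimates values from observed returns, and encodes its confidence widths in the actions that it prescribes.

In episode $k$ it holds a deterministic policy $\pi_k$ and widths $w_k(u)\in[0,1]$.
It draws $J_k$ uniformly from $\{1,\ldots,H\}$ and an independent uniform sign $\xi_k$.
If $J_k=1$, it sends $\pi_k$.
Otherwise it sends a modification of $\pi_k$: at each $s\in\cS_{J_k}$, with probability $w_k(s,\pi_k(s))$, the action is replaced by $1$ if $\xi_k=1$ and by $2$ if $\xi_k=-1$.

For a cell $u=(s,a)$ with $s\in\cS_h$, let $n$ be the number of episodes $i<k$ with $\pi_i(s)=a$.
Let $\mut$, $\nut$ and $\nut'$ be the sums over these episodes of
\begin{equation}\label{eq:three}
H\I_{\{J_i=1\}}Z_i^{(1)}(s),\qquad H\I_{\{J_i=1\}}Z_i^{(2)}(s),\qquad 2H\xi_i\I_{\{J_i>h\}}Z_i^{(3)}(s,J_i),
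\end{equation}
respectively.
With $t=80H^3L\sqrt{n+1}/\alpha$, put
\begin{equation}\label{eq:fixed}
\underline Q_k(u)=\frac{\nut-t}{\mut_++2t},\qquad
\overline Q_k(u)=\frac{\nut+\nut'+5t}{\mut_++2t}.
\end{equation}
The action $\pi_k(s)$ maximizes $\overline Q_k(s,\cdot)$, and $w_k$ is the projection of $\overline Q_k-\underline Q_k$ onto $[0,1]$.

\begin{theorem}\label{thm:fixed}
Let $0<\alpha\le1$.
For every MDP and all initial laws $\rho_1,\ldots,\rho_K$, the policies sent by the learner \eqref{eq:fixed} with the non-interactive mechanism \eqref{eq:mech:fixed} have regret
\[
R_K\lesssim H^4(3L)^{H+1}\,\frac{S\sqrt{AK}}{\alpha}.
\]
\end{theorem}

The proof is in Section~\ref{ss:fixed}.

\section{Lower bound}\label{s:lower}

The hard instances consist of about $HS/2$ bandit problems.
Each user meets exactly one of them, chosen at random, and its outcome decides her rewards for half of the episode.
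This combines the reduction to contextual bandits in \citet{R26} with a waiting state like that of \citet{DMKV21}.
In our version, the learner has no control over the waiting time.

\begin{theorem}\label{thm:lower}
Let $S\ge4$, $A\ge2$, $H\ge2$ and $\alpha>0$. Then
\[
\inf\sup R_K\gtrsim\frac{H^2S\sqrt{AK}}{e^\alpha-1}\wedge HK,
\]
where the infimum is over all learners and all sequentially interactive $\alpha$-LDP mechanisms, and the supremum is over all MDPs and initial laws $\rho_1=\dots=\rho_K$.
\end{theorem}

The proof is in Section~\ref{ss:lower}.
Since $e^\alpha-1\le2\alpha$ for $\alpha\le1$, Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the minimax regret up to a factor of order $L^8$, for every $K$.
A comparison with Theorem~\ref{thm:raw} shows that local privacy multiplies the regret by $\sqrt{HS}/\alpha$, until the trivial bound $HK$ is reached.

\begin{remark}\label{rem:open}
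For time-homogeneous MDPs with $S\ge4$ and $H\ge2$, and for $\alpha\le1$, Corollary~1 of \citet{R26} gives a lower bound of order $(HS\sqrt{AK}/\alpha)\wedge HK$.
Theorems~\ref{thm:upper} and~\ref{thm:fixed} match it in $S$, $A$, $K$ and $\alpha$.
We do not determine the power of $H$ for this subclass, where Theorem~\ref{thm:upper} leaves a factor $H$.
Nor do we know whether a non-interactive mechanism can achieve regret that is both linear in $S$ and polynomial in $H$.
\end{remark}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem~\ref{thm:upper} (Upper bound)}\label{ss:upper}

The regret is first bounded by the estimation errors of all tasks along the reported parts of the trajectories.
A task of scale $c$ that is used for $n$ episodes costs about $\sigma\sqrt{cn}$ in a cell, so about $1/c$ such tasks per block length are affordable.
There may be many more.
We show that the others have regression functions so small that their total is a fraction of the quantity being bounded.

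\bigskip

Write $\E_k$ and $\PP_k$ for integration over a fresh trajectory generated by $\rho_k$ and $\pi_k$, with $\tau$ computed from the tasks of episode $k$.
Every function produced by the learner, \emph{including those of later episodes}, is held fixed in this integration.
For a cell $u$ of stage $h$, put
\[
p_k(u)=\PP_k(u_h=u,\ \tau\ge h).
\]
Using the tables at the start of episode $k$, define
\[
g_{k\theta}=m_\theta-\mhat_\theta,\qquad e_{k\theta}=g_{k\theta}+\delta_\theta,\qquad e_k=\sum_{\theta\in\Theta_k}e_{k\theta},
\]
and
\[
D_k=\E_k\bigl[V_k(s_1)-V^{\pi_k}(s_1)\bigr],\qquad
\Sigma=\sum_{k=1}^K\sum_up_k(u)e_k(u).
\]
We construct an event $\cE$ with $\PP(\cE)\ge1-1/K$ on which $V_k\ge V^*$ for all $k$, and
\begin{align}
\sum_kD_k&\le2\Sigma+L,\label{eq:main:1}\\
\Sigma&\le\frac14\sum_kD_k+C\sigma L^5HS\sqrt{AK}\label{eq:main:2}
\end{align}
with an absolute constant $C$.
Together these give $\sum_kD_k\lesssim L^8HS\sqrt{AK}/\alpha$ on $\cE$.
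The theorem follows, because $R_K\le H\,\E[\I_\cE\sum_kD_k]+H$.

\bigskip

\noindent\emph{The event $\cE$.}
Consider adapted variables $U_k+\beta_k\zeta_k$ with $|U_k|\le T$ and $|\beta_k|\le2T/\alpha$, where $\zeta_k$ is standard Laplace and independent of $(U_k,\beta_k)$ and the past.
Let $M_n$ be the sum of at most $n$ predictably selected such variables, each centred at its conditional mean given the past.
Take $\lambda=\alpha/(4T\sqrt n)$.
Hoeffding's lemma and the bound $\E e^{z\zeta_k}=(1-z^2)^{-1}\le e^{2z^2}$ for $|z|\le1/2$ show that each term has conditional moment generating function at most $e^{1/n}$ at $\pm\lambda$.
Hence
\begin{equation}\label{eq:conc}
\PP\bigl(|M_n|>20TL\sqrt n/\alpha\bigr)\le2e^{1-5L}.
\end{equation}

Given the trajectory, the sum inside the brackets in \eqref{eq:mech} is a Rademacher sum.
By the definition of $\tau$, its variance is at most $40L^3+2(L^2+1)\le50L^3$.
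The expected absolute change caused by the truncation is therefore at most
\[
\int_T^\infty2e^{-z^2/(100L^3)}\,dz\le10Le^{-L}\le T/K .
\]
The trajectory is independent of the signs, and $\{\tau\ge h\}$ is determined before the transition at stage $h$.
Thus, for $u=(s,\pi_k(s))$, the conditional means of $\xi_{k\theta}(s)Z_k$ and $\xi'_{k\theta}(s)Z_k$ are within $T/K$ of
\[
p_k(u)\,g_{k\theta}(u)/\sqrt{c_\theta}\qquad\text{and}\qquad p_k(u)\,\delta_\theta(u)/\sqrt{c_\theta},
\]
respectively.

Apply \eqref{eq:conc} to both sequences, for every task, every cell, every starting episode and every $n\le K$.
There are at most $4LK^3HSA$ cases, so the event $\cE$ that no deviation occurs has probability at least $1-1/K$.
Note that $\sigma=21TL/\alpha$.
Consequently, on $\cE$, after every episode of every round,
\begin{equation}\label{eq:round}
|\nut-\mu g|\le t\qquad\text{and}\qquad|\mut-\mu\delta|\le t .
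\end{equation}
Here $g$ and $\delta$ are the values of $g_{k\theta}(u)$ and $\delta_\theta(u)$ during the round, and $\mu$ is the sum of $p_k(u)$ over its episodes so far.
The rest of the proof is deterministic and takes place on $\cE$.

\bigskip

\noindent\emph{The error of one task.}
For $u=(s,a)$, let $n_\theta(u)$ be the number of episodes with $\theta\in\Theta_k$ and $\pi_k(s)=a$.
We claim that
\begin{equation}\label{eq:task:1}
g_{k\theta}(u)\ge0,\qquad e_{k\theta}(u)\le2m_\theta(u)+\eps,
\end{equation}
and
\begin{equation}\label{eq:task:2}
\sum_{k:\,\theta\in\Theta_k}p_k(u)e_{k\theta}(u)\le58\,\sigma\sqrt{L\,c_\theta\,n_\theta(u)} .
\end{equation}
Write $c=c_\theta$, and consider a completed round with $g\ge0$.
The stopping rule and \eqref{eq:round} give
\begin{equation}\label{eq:end}
\mu(g+\delta)\ge24t .
\end{equation}
The numerator of \eqref{eq:ratio} lies in $[\mu g-2t,\mu g]$ and its denominator in $[\mu\delta,\mu\delta+2t]$.
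Therefore
\begin{equation}\label{eq:contract}
0\le g-\varrho\delta\le(1+\varrho)\frac{2t}{\mu}\le\frac{(1+\varrho)(g+\delta)}{12}.
\end{equation}
So the new error $g-\varrho\delta$ is again non-negative.
If $\varrho\ge2$, then $2\delta\le g\le m_\theta(u)\le c$.
By induction, the truncations at $c$ in \eqref{eq:update} have no effect, and $\delta_\theta(u)\le\max\{\eps,m_\theta(u)\}$ at all times.
This proves \eqref{eq:task:1}.

If $\varrho<2$, then \eqref{eq:contract} gives $g<2\delta+(g+\delta)/4$, that is, $g<3\delta$.
Using \eqref{eq:contract} again, the new error is less than $\delta$, which is twice the new weight.
By the first inequality in \eqref{eq:contract}, the next completed round also has $\varrho<2$.
Thus the weight is first doubled at most $L$ times and afterwards only halved.
When it is halved, \eqref{eq:end} gives $4K\delta\ge24t\ge24\eps$, so $\delta\ge\eps^2$.
There are therefore at most $2L+1$ halvings, and at most $4L$ rounds including a final incomplete one.

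In a round of $n$ episodes, the stopping rule has not been met after the first $n-1$.
By \eqref{eq:round}, these contribute at most $28\sigma\sqrt{cn}$ to the left side of \eqref{eq:task:2}.
The last episode contributes at most $2c\le\sigma\sqrt{cn}$.
Summing over the rounds with the Cauchy--Schwarz inequality proves \eqref{eq:task:2}.

\bigskip

\noindent\emph{Excessive functions.}
Call $V$ \emph{excessive} if it vanishes at the terminal state and $V(s)\ge r(u)+PV(u)$ for every cell $u=(s,a)$.
Backward induction shows that such a function dominates $V^*$.

The number $\sum_c\varphi_c(w)$ is the length of $[0,w]\cap[\eps,1]$.
It is at most $w$ for $w\ge0$, and at least $w-\eps$ for $w\in[0,1]$.
By \eqref{eq:chain},
\[
Q_0-r-PV_k=\Bigl(\frac1H-r\Bigr)+\sum_{b\text{ live}}PW_b\ge\sum_{\theta\in\Theta_k}m_\theta\ge\sum_{\theta\in\Theta_k}\mhat_\theta .
\]
Since $V_k\le V_{k-1}$, induction in \eqref{eq:Q} gives $Q_k\ge r+PV_k$.
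Hence every $V_k$ is excessive, $V^*\le V_k\le1$, and $0\le W_b\le1$.
The first inequality in the last display then loses at most $L\eps$, so
\begin{equation}\label{eq:slack}
0\le Q_k-r-PV_k\le e_k+L\eps .
\end{equation}

The next inequality is used twice.
Let $V\ge V'$ be excessive and put $W=V-V'$.
Let $\Phi$ be convex, non-decreasing and $\kappa$-Lipschitz on $[0,\infty)$, with $\Phi(0)=0$.
Then, for a trajectory started at any $s\in\cS_j$ under any policy $\pi$,
\begin{equation}\label{eq:jensen}
\E\sum_{h=j}^H\Bigl(P[\Phi(W)](u_h)-\Phi\bigl(PW(u_h)\bigr)\Bigr)\le\kappa\bigl(V(s)-V^\pi(s)\bigr).
\end{equation}
Indeed, $\Phi(W)$ is non-negative and vanishes at the terminal state, so
\[
\E\sum_{h=j}^HP[\Phi(W)](u_h)=\E\sum_{h=j}^H\Phi(W(s_{h+1}))\le\E\sum_{h=j}^H\Phi(W(s_h)).
\]
Since both $V$ and $V'$ are excessive,
\begin{align*}
\Phi(W(s_h))-\Phi(PW(u_h))&\le\kappa\bigl(W(s_h)-PW(u_h)\bigr)_+\\
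&\le\kappa\bigl(V(s_h)-r(u_h)-PV(u_h)\bigr).
\end{align*}
The expectations of the last terms telescope to the right side of \eqref{eq:jensen}.

\bigskip

\noindent\emph{Proof of \eqref{eq:main:1}.}
We first bound the probability that a user stops reporting early.
Let $\Phi(w)=\int_0^w\varphi_c$.
This function is convex and $c$-Lipschitz, and its derivative is $1$-Lipschitz.
Hence
\[
\tfrac12\bigl(\varphi_c(w)-\varphi_c(v)\bigr)^2\le\Phi(w)-\Phi(v)-\varphi_c(v)(w-v).
\]
Take $w=W_b(s')$ and $v=PW_b(u)$, and integrate over $s'$.
For $\theta=(b,c)$, it follows that the variance of $f_\theta$ in the cell $u$ is at most $2\bigl(P[\Phi(W_b)](u)-\Phi(PW_b(u))\bigr)$.
By \eqref{eq:jensen}, the expected sum of these variances along a trajectory is at most $2c$, from any starting state.
For the reward task the corresponding sum is at most $1$.

Consequently, the variables
\[
\chi_h=\sum_{\theta\in\Theta_k}\frac{\bigl(f_\theta(Y_h,s_{h+1})-m_\theta(u_h)\bigr)^2}{c_\theta}\in[0,2L^2]
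\]
have expected remaining sum at most $4L^2$ from any state.
The remaining sum therefore exceeds $8L^2$ with probability at most $1/2$, and when it first does so, it is at most $10L^2$.
Applying the strong Markov property $L$ times gives
\[
\PP_k\Bigl(\sum_h\chi_h>10L^3\Bigr)\le2^{-L}=\eps .
\]
Since $g_{k\theta}$ and $\delta_\theta$ take values in $[0,c_\theta]$,
\[
\sum_{\theta\in\Theta_k}(y_{\theta h}^2+x_{\theta h}^2)\le2\chi_h+2e_k(u_h).
\]
If $\tau<H$, then either $\sum_h\chi_h>10L^3$ or $\sum_{h\le\tau}e_k(u_h)>10L^3\ge1$.
By Markov's inequality,
\[
\PP_k(\tau<H)\le\eps+\sum_up_k(u)e_k(u).
\]
Under $\pi_k$ we have $V_k(s_h)=Q_k(u_h)$.
Telescoping up to $\tau$ and using \eqref{eq:slack},
\begin{align*}
D_k&=\E_k\sum_{h\le\tau}(Q_k-r-PV_k)(u_h)+\E_k\bigl[(V_k-V^{\pi_k})(s_{\tau+1})\bigr]\\
&\le\sum_up_k(u)e_k(u)+HL\eps+\PP_k(\tau<H).
\end{align*}
Summing over $k$ and using $HK\eps\le1/4$ proves \eqref{eq:main:1}.

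\bigskip

\noindent\emph{Proof of \eqref{eq:main:2}.}
Put $V_k=V_K$ for $k>K$, and $\Lambda=8L^3$.
For $1\le i\le L$, let $k(i)$ be the smallest multiple of $2^i$ that is greater than $k$, and define
\[
G_{ki}=V_k-V_{k(i)},\qquad
\Gamma_{kc}(u)=\sum_{i=1}^L\Bigl(P[(G_{ki}-c)_+](u)-\bigl(PG_{ki}(u)-c\bigr)_+\Bigr).
\]
Each summand is non-negative by Jensen's inequality.
Since $p_k(u)$ is at most the probability of visiting $u$, inequality \eqref{eq:jensen} with $\Phi(w)=(w-c)_+$ gives
\begin{equation}\label{eq:Gamma}
\sum_up_k(u)\Gamma_{kc}(u)\le LD_k .
\end{equation}

Fix a cell $u$, a scale $c$ and a block length $\ell$, and abbreviate $m_b=m_{(b,c)}(u)$.
We claim that all but $O(L^5/c)$ blocks $b$ of length $\ell$ satisfy
\begin{equation}\label{eq:regular}
m_b\le\eps+\Gamma_{kc}(u)/\Lambda\qquad\text{whenever $b$ is live in episode $k$.}
\end{equation}
Consider the dyadic intervals $[j,j')\subseteq[0,2^L)$ of lengths $2,4,\ldots,2^L$.
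Call such an interval \emph{heavy} if $P(V_j-V_{j'})(u)>c$, and \emph{light} otherwise.
The sequence $PV_j(u)$ decreases within $[0,1]$, so there are at most $1/c$ heavy intervals of each length.
A maximal light interval is either $[0,2^L)$ or one half of a heavy interval.
Hence there are at most $3L/c$ maximal light intervals.

To a block $b$ of length $\ell$ we attach the dyadic interval $[b-\ell,b+\ell)$.
Discard the at most $1/c$ blocks for which it is heavy.
Each remaining block has its interval inside a maximal light interval.
Fix one of these, say $[j,j')$ of length $2^i$, and let $b_1<\dots<b_q$ be the blocks that belong to it.
Define the tail sums
\[
F_l=m_{b_{l+1}}+\dots+m_{b_q},\qquad 0\le l\le q .
\]
The intervals $(b_l-\ell,b_l]$ are disjoint, so $F_0\le1$.
Discard $b_l$ also if $m_{b_l}>\max\{\eps,F_l/\Lambda\}$.
In that case
\[
F_{l-1}>\max\{\eps,(1+1/\Lambda)F_l\}.
\]
As $(1+1/\Lambda)^\Lambda\ge2$, this happens for at most $1+\Lambda L$ indices $l$.
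In total, at most
\[
\frac1c+\frac{3L}{c}(1+\Lambda L)\lesssim\frac{L^5}{c}
\]
blocks are discarded.

Now let $b_l$ be a block that was not discarded, and suppose that it is live in episode $k$.
Then $k\in[j,j')$, so $k(i)=j'$ and $PG_{ki}(u)\le c$.
For $l'>l$, the disjoint intervals $(b_{l'}-\ell,b_{l'}]$ lie in $(k,j']$, because $b_{l'}-\ell\ge b_l+\ell>k$.
Hence $G_{ki}\ge\sum_{l'>l}W_{b_{l'}}$.
The function $(w-c)_+$ is superadditive on $[0,\infty)$ and dominates $\varphi_c$.
Therefore
\[
\Gamma_{kc}(u)\ge P[(G_{ki}-c)_+](u)\ge\sum_{l'>l}P[\varphi_c(W_{b_{l'}})](u)=F_l,
\]
which proves \eqref{eq:regular}.

It remains to add up the contributions to $\Sigma$.
An episode has at most $L$ live blocks and $L$ scales, and $\sum_up_k(u)\le H$.
By \eqref{eq:task:1}, \eqref{eq:regular} and \eqref{eq:Gamma}, the triples $(u,b,c)$ that were not discarded contribute at most
\[
\sum_k\Bigl(3L^2H\eps+\frac{2L^3}{\Lambda}D_k\Bigr)\le L^2+\frac14\sum_kD_k .
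\]
For $u=(s,a)$, let $n(u)$ be the number of episodes with $\pi_k(s)=a$.
Two blocks of the same length are never live together.
For fixed $(u,c,\ell)$, it follows from \eqref{eq:task:2} and the Cauchy--Schwarz inequality that the discarded blocks contribute at most
\[
58\,\sigma\sqrt{Lc}\sum_{b\text{ discarded}}\sqrt{n_{(b,c)}(u)}\lesssim\sigma\sqrt{Lc}\,\sqrt{\frac{L^5}{c}\,n(u)}=\sigma L^3\sqrt{n(u)} .
\]
There are at most $L^2$ pairs $(c,\ell)$, and the reward task contributes at most $58\sigma\sqrt{Ln(u)}$.
Finally, $\sum_an(s,a)=K$ for each state, so $\sum_u\sqrt{n(u)}\le HS\sqrt{AK}$.
This proves \eqref{eq:main:2} and the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:fixed} (Non-interactive upper bound)}\label{ss:fixed}

An observed return underestimates $Q^*$, on average, by at most the sum of the widths at later stages.
The modified actions allow the learner to estimate that sum.
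This gives a recursion for the widths, which we solve backwards in $h$.

\bigskip

Let $d_k(u)$ be the probability of visiting $u$ under $\rho_k$ and the unmodified policy $\pi_k$.
For a cell $u$ of stage $h$, let $B_k(u)$ be the expectation of $\sum_{j>h}w_k(u_j)$ when $\pi_k$ is followed after $u$.

Suppose that $J_k=j>1$.
Up to $s_j$, the trajectory has the same law as under $\pi_k$.
Given this part of the trajectory, the probabilities of $\{a_j=1\}$ for $\xi_k=1$ and $\xi_k=-1$ differ by exactly $w_k(s_j,\pi_k(s_j))$.
It follows that, for $u=(s,\pi_k(s))$, the three variables \eqref{eq:three} of episode $k$ have conditional means
\[
d_k(u),\qquad d_k(u)Q^{\pi_k}(u),\qquad d_k(u)B_k(u).
\]
Denote the sums of these means over the episodes before $k$ by $\mu_k(u)$, $\nu_k(u)$ and $\nu'_k(u)$, and the threshold in \eqref{eq:fixed} by $t_k(u)$.
Inequality \eqref{eq:conc} applies with $T=4H^3$.
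Hence, with probability at least $1-1/K$, the sums $\mut$, $\nut$ and $\nut'$ are within $t_k$ of $\mu_k$, $\nu_k$ and $\nu'_k$ for all $k$ and $u$.
We work on this event, on which
\begin{equation}\label{eq:denominator}
\mu_k+t_k\le\mut_++2t_k\le\mu_k+3t_k .
\end{equation}

We show by induction that $\underline Q_k\le Q^*\le\overline Q_k$.
If this holds in episode $i$, then the choice of $\pi_i$ gives
\begin{equation}\label{eq:gap}
V^*(s)-Q^*(s,\pi_i(s))\le w_i(s,\pi_i(s))\qquad\text{for all }s .
\end{equation}
Summing \eqref{eq:gap} along a trajectory yields $Q^{\pi_i}\le Q^*\le Q^{\pi_i}+B_i$.
If the claim holds for all $i<k$, we therefore have $\nu_k\le\mu_kQ^*\le\nu_k+\nu'_k$.
Together with \eqref{eq:denominator} and $0\le Q^*\le1$, this gives
\[
\nut-t_k\le(\mut_++2t_k)\,Q^*\le\nut+\nut'+5t_k,
\]
which is the claim for $k$.

By \eqref{eq:denominator} and $t_k\ge1$, we have $w_k\le(\nu'_k+7t_k)/(\mu_k+1)$.
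Both $\nu'_k$ and $t_k$ are non-decreasing in $k$, and
\[
\sum_k\frac{d_k(u)}{\mu_k(u)+1}\le2\ln(1+K)\le2L .
\]
Thus
\[
\sum_kd_k(u)w_k(u)\le2L\bigl(\nu'_{K+1}(u)+7t_{K+1}(u)\bigr).
\]
Let $E_h$ be the sum of the left side over the cells of stage $h$.
The corresponding sum of $\nu'_{K+1}(u)$ equals $\sum_{j>h}E_j$.
Cells that are never selected contribute nothing to $E_h$.
The Cauchy--Schwarz inequality over the actions now gives, with an absolute constant $C$,
\[
E_h\le2L\sum_{j>h}E_j+CH^3L^2\,\frac{S\sqrt{AK}}{\alpha}.
\]
By backward induction, $\sum_hE_h\lesssim H^3L(1+2L)^HS\sqrt{AK}/\alpha$.

By \eqref{eq:gap}, the unmodified policies have total regret at most $\sum_hE_h$.
In episode $k$, an action is replaced with probability at most $\sum_ud_k(u)w_k(u)$, and a replacement costs at most $1$.
This adds at most $\sum_hE_h$.
The exceptional event adds at most $1$ to the expected regret.
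Multiplying by $H$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:lower} (Lower bound)}\label{ss:lower}

As in Assouad's method, we treat the bandit problems one at a time.
Privacy enters through Theorem~1 of \citet{DJW18}: if $\mathsf M$ is an $\alpha$-LDP kernel and $\mathsf P,\mathsf P'$ are two laws of its input, then
\begin{equation}\label{eq:djw}
\mathrm{KL}(\mathsf{MP},\mathsf{MP}')\le4(e^\alpha-1)^2\,\mathrm{TV}(\mathsf P,\mathsf P')^2 .
\end{equation}

\bigskip

Rewards are now on the original scale.
Let $H'=\lfloor H/2\rfloor$.
Each stage has a waiting state, a good state and a bad state.
The other $S-3$ states of each of the stages $1,\ldots,H'$ are called \emph{contexts}.
Their number is $N=H'(S-3)\ge HS/12$.

The initial law gives mass $1/N$ to each context of stage $1$ and the rest to the waiting state.
From the waiting state of stage $h<H'$, whatever the action, the process moves to each context of stage $h+1$ with probability $1/((H'-h)(S-3))$, and otherwise keeps waiting.
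Every trajectory then meets exactly one context, and each context has probability $1/N$.

Let $\vartheta\in\{1,\ldots,A\}^N$ and $0<\Delta\le1/2$.
From context $x$, action $a$ leads to the good state with probability $\frac12+\Delta\I_{\{a=\vartheta_x\}}$, and otherwise to the bad state.
These two states are absorbing.
The reward is $1$ in the good state at stages $h>H'$, and $0$ everywhere else.
Transitions from unreachable states are arbitrary.
With $\bar\pi(a\mid x)=K^{-1}\sum_k\pi_k(a\mid x)$, the regret in this MDP satisfies
\begin{equation}\label{eq:lower:regret}
R_K\ge\frac{HK\Delta}{2}\cdot\frac1N\sum_x\bigl(1-\E_\vartheta\,\bar\pi(\vartheta_x\mid x)\bigr).
\end{equation}

Fix $x$ and all coordinates of $\vartheta$ other than $\vartheta_x$.
Let $\PP_a$ be the joint law of the learner's randomness and the messages when $\vartheta_x=a$.
Let $\PP_0$ be this law when every action at $x$ has success probability $1/2$.
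Under a policy $\pi$, the trajectory laws in these two models have total variation distance $\Delta\pi(a\mid x)/N$.
Given the past, the policy and the kernel are the same in both models.
The chain rule and \eqref{eq:djw} therefore give
\[
\sum_{a=1}^A\mathrm{KL}(\PP_0,\PP_a)\le\frac{4(e^\alpha-1)^2\Delta^2}{N^2}\,\E_0\sum_{k,a}\pi_k(a\mid x)^2\le\frac{4(e^\alpha-1)^2\Delta^2K}{N^2}.
\]
By the inequalities of Pinsker and Jensen,
\begin{align*}
\frac1A\sum_a\E_a\,\bar\pi(a\mid x)&\le\frac1A+\Bigl(\frac1{2A}\sum_a\mathrm{KL}(\PP_0,\PP_a)\Bigr)^{1/2}\\
&\le\frac12+\frac{(e^\alpha-1)\Delta}{N}\sqrt{\frac{2K}{A}} .
\end{align*}
The right side is at most $3/4$ for
\[
\Delta=\frac12\wedge\frac{N\sqrt{A/K}}{6(e^\alpha-1)} .
\]
Averaging \eqref{eq:lower:regret} over a uniform $\vartheta$ shows that some $\vartheta$ has $R_K\ge HK\Delta/8$.
Since $N\ge HS/12$, the theorem follows.\qed

\end{document}
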